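# The complete symmetry algebra of the effective theory of heavy quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conserved charges of the effective theory of heavy quarks and antiquarks are classified with the gluons fully dynamical. The theory is regulated on a finite spatial lattice, with gauge group $SU(N)$ and any finite non-zero coupling. A charge may be any polynomial in the fields, of any degree and any spatial extent. It is proved that every such charge is built from the Hamiltonian and from color singlet heavy quark operators at single sites. The latter are generated by the known $u(4N_f)$ densities and by baryonic operators, so the Goldstone states can be listed completely. In particular, pure lattice Yang–Mills theory has no polynomial integral of motion other than polynomials in its Hamiltonian. The classification is extended to Wilson quarks for $N\ge3$. It shows that neither the spin symmetry nor the quark–antiquark symmetries have an exact polynomial counterpart at finite mass.

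## 1. Introduction

A quark much heavier than $\Lambda_{QCD}$ interacts with soft gluons according to the Heavy Quark Effective Theory (HQET) [1–3]. Much of the predictive power of this theory comes from symmetries that QCD lacks. For $N_f$ heavy flavors, the spin and flavor symmetries of quarks and antiquarks form the group $U(2N_f)\times U(2N_f)$.

Soto and Tzani [4] found that this group is enlarged to $U(4N_f)$ when quarks and antiquarks have the same velocity. With the gluons switched off, they showed that the extra generators are spontaneously broken. Pineda and Soto [5] observed that the transformations may depend on the spatial position (see also [6]). A further symmetry, relating a heavy quark to a pair of heavy antiquarks, was found by Savage and Wise [7].

These works exhibit symmetries, but they do not tell us whether the list is complete. Nor do they tell us whether a generator, suitably dressed with gluon fields, can remain exact at finite mass. The Coleman–Mandula theorem [8] does not apply, since the static theory is not Lorentz invariant. An answer requires control of the gluon dynamics, because any hidden integral of Yang–Mills theory could give further charges of the HQET.

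The closest results we know are of three kinds.

- The local generalized symmetries of the classical Yang–Mills equations were classified in [9].
- Following Shiraishi [10], non-trivial conserved quantities have been excluded in spin systems and in the Hubbard and Holstein models [11]. These proofs restrict the range of the charge density and do not treat gauge constraints.
- Kozlov and Treschev [12] studied classical and quantum integrals polynomial in the momenta, for trigonometric potentials on a flat torus. This is the abelian analogue of our problem.

For the non-abelian lattice Hamiltonian, approximately conserved quantities are known [13], but we know of no classification of the exact ones.

In the present work we give this classification for polynomial charges. It holds in the quantum theory, at fixed coupling, on the states obeying Gauss's law, and without a locality assumption. From [12] we take the idea of following an extreme Fourier mode of the potential to all orders. In the non-abelian theory the resulting conditions involve the color orientations of the electric fields as well as their eigenvalues, and most of our work goes into solving them.

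In section 2 we define the theory and state the result. In section 3 we derive two conditions on the leading term of a conserved charge. In section 4 we solve them and finish the proof. Section 5 deals with the vacuum and the Goldstone modes, and section 6 with quarks of finite mass. The scope of the result is discussed in section 7.

## 2. Conserved charges in the HQET

In the rest frame the lagrangian of [3,4] is $ih^\dagger D_0h$. The field $h_{Aa}$ has a color index $a=1,\dots,N$ and a spinor–flavor index $A=1,\dots,4N_f$. Its upper components annihilate quarks and its lower components create antiquarks. In the temporal gauge $h$ drops out of the Hamiltonian and appears only in Gauss's law.

We use a periodic cubic lattice of unit spacing with $L^3$ sites [14]. Directed links are denoted by $e$, their reverses by $\bar e$, and positively directed links by $\ell$. A link carries $U_e\in SU(N)$ and a traceless electric field $E_e$, with

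$$U_{\bar e}=U_e^{-1},\qquad [\,\mathrm{tr}\,\xi E_e,\;U_e\,]=\xi U_e\qquad(\mathrm{tr}\,\xi=0).\tag{1}$$

At the classical level $E_{\bar e}=-U_e^{-1}E_eU_e$.

Let $\mathcal F$ be the finite-dimensional Fock space of all the quarks. Physical states are the smooth, gauge covariant, $\mathcal F$-valued functions of the links. They satisfy

$$(\mu_x+\rho_x)\psi=0,\qquad \mu_x=\sum_{e\ \mathrm{from}\ x}E_e ,\tag{2}$$

where $\rho_x$ is the color charge of the quarks at $x$. A constant gauge transformation in the center of $SU(N)$ leaves the links unchanged. We therefore replace $\mathcal F$ by the subspace on which these transformations act trivially.

To include quarks of finite mass later, we consider

$$H=K+V+\sum_\ell T_\ell+O,\qquad K=\frac{g^2}{4}\sum_\ell \mathrm{tr}\,E_\ell^2,\qquad V=-\frac1{g^2}\sum_p \mathrm{tr}\,U_p .\tag{3}$$

The last sum runs over plaquettes with both orientations. Each $T_\ell$ is a gauge invariant hermitian matrix on $\mathcal F$, linear in the entries of $U_\ell$ and $U_\ell^\dagger$. The matrix $O$ is hermitian, gauge invariant and independent of the links. When all quarks are static, $T_\ell=O=0$.

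A *polynomial operator* is a polynomial in the entries of the $U_e$ and $E_e$, with matrices on $\mathcal F$ as coefficients. Its *order* is its order as a differential operator, that is, its degree in $E$. We write $Z\approx Z'$ when two operators agree on physical states.

The finite-mass currents of [4] carry explicit phases $e^{\pm2imt}$. We allow for such phases by studying the equation

$$[H,Q]\approx\omega Q .\tag{4}$$

Our main result is the following.

> *Let $N\ge2$, $L\ge3$, $0<g<\infty$ and $\omega\in\mathbb C$. A polynomial operator $Q$ maps physical states to physical states and satisfies (4) if and only if it is a finite sum*
> $$Q\approx\sum_r H^rM_r ,\tag{5}$$
> *where each $M_r$ is a gauge invariant matrix on $\mathcal F$, independent of $U$ and $E$, such that*
> $$[T_\ell(U),M_r]=0\quad\text{for all }\ell\text{ and }U,\qquad [O,M_r]=\omega M_r .\tag{6}$$
> *The matrices $M_r$ are unique.*

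Without quarks, (5) says that the only polynomial charges are polynomials in $H$.

With static quarks only, (6) requires $\omega=0$ and nothing else. The $M_r$ then range over $\mathcal A=\bigotimes_x\mathcal A_x$, where $\mathcal A_x$ is the algebra of color singlet operators made of $h(x)$ and $h^\dagger(x)$. Invariant tensors of $SU(N)$ are sums of products of $\delta$ and $\epsilon$ symbols. Induction on the number of fields therefore shows that $\mathcal A_x$ is generated by

$$j_{AB}(x)=h^\dagger_{Aa}h_{Ba},\qquad b_{A_1\dots A_N}(x)=\epsilon^{a_1\dots a_N}h_{A_1a_1}\cdots h_{A_Na_N},\qquad b^\dagger_{A_1\dots A_N}(x).\tag{7}$$

The $j_{AB}(x)$ generate the local $u(4N_f)$ of [4,5]. The operators $b$ are fermionic for odd $N$. One of their components turns a quark into $N-1$ antiquarks, which for $N=3$ is a pointlike version of the symmetry of [7].

It is elementary that the operators (7) are conserved, and more generally that (5) and (6) imply (4). The next two sections prove the converse.

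## 3. The leading term of a conserved charge

Let $Q$ satisfy (4) and have order $d$. Averaging over the gauge group does not change its action on physical states, so we take $Q$ gauge invariant. Let $f(U,E)$ be its principal symbol, the part of degree $d$ in $E$ regarded as a matrix function on the classical phase space.

If one of two operators acts trivially on $\mathcal F$, their commutator loses one order. We denote its symbol by $\{\,,\}$. For one link, (1) gives

$$\{a,a'\}=D_{\nabla a}\,a'-D_{\nabla a'}\,a+\mathrm{tr}\big(\nabla a'\,[\nabla a,E]\big).\tag{8}$$

Here $\nabla$ is the gradient in $E$, and $D_\xi$ is the derivative along $\delta U=\xi U$ at fixed $E$.

### Gauss's law

Let $\Sigma$ be the complex variety $\mu_x=0$, with $U_\ell\in SL(N,\mathbb C)$ and $E_\ell\in sl(N,\mathbb C)$. Let $\Sigma_{\mathbb R}$ be its subset with $U$ unitary and $E$ hermitian. We first show, by a standard dimension count, that $\Sigma$ is irreducible and that the $\mu_x$ generate its ideal.

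Let $D_1$ and $D_2$ be the complex dimensions of the link configuration space and of the gauge group. The equations are linear in $E$. If the infinitesimal gauge transformations fixing $U$ form a space of dimension $s$, the solutions $E$ form a space of dimension $D_1-D_2+s$.

Consider the pairs $(U,\xi)$ where $\xi\neq0$ is such a transformation. It is determined by its value $\xi_0$ at one site and by the links of a spanning tree. Let $o\ge 2N-2$ be the dimension of the conjugacy class of $\xi_0$. The $\xi_0$ with a given $o$ depend on at most $o+N-1$ parameters. Each of the $2L^3+1$ links outside the tree is confined to a set of codimension $o$. Hence the pairs form a set of dimension less than $D_1$, and the $U$ with a given $s>0$ form a set of dimension less than $D_1-s$.

The part of $\Sigma$ with $s>0$ thus has dimension less than $2D_1-D_2$. Every component of $\Sigma$ has at least this dimension, since there are $D_2$ equations. So $\Sigma$ is the closure of the vector bundle over the set $s=0$, on which the $d\mu_x$ are independent. It is an irreducible and generically reduced complete intersection, and is therefore reduced.

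The real points of this bundle are a real form of it, so every non-empty open set of them is Zariski dense in $\Sigma$. Two consequences will be used.

**(A)** *If a classical pseudodifferential operator satisfies $Z\approx0$, its principal symbol vanishes on $\Sigma_{\mathbb R}$.*

It suffices to consider the dense set of points $(U,E)\in\Sigma_{\mathbb R}$ where $E\ne0$ and only the center fixes $U$. The covector $E$ annihilates the tangent space of the gauge orbit. Using a slice transverse to the orbit, choose a real invariant function $S$ with $dS(U)=E$. Choose also a physical state $\psi$, supported where $dS\ne0$, with an arbitrary value at $U$. As $t\to\infty$, the leading coefficient of $e^{-itS}Z(e^{itS}\psi)$ at $U$ is the symbol applied to $\psi(U)$. It vanishes because $e^{itS}\psi$ is physical.

**(B)** *If the symbol of a polynomial operator of order $d$ vanishes on $\Sigma_{\mathbb R}$, the operator agrees on physical states with a polynomial operator of order at most $d-1$.*

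Indeed the symbol lies in the ideal of the $\mu_x$. We may then subtract an operator with the same symbol in which the constraints (2) stand on the right.

### Weights

Where $E_e$ has distinct eigenvalues $\lambda_{e,i}$, let $P_{e,i}$ be its spectral projectors. We label them so that $\lambda_{\bar e,i}=-\lambda_{e,i}$. The $\lambda_{\ell,i}$ form a vector $\lambda$ in the Euclidean space

$$\mathfrak t=\bigoplus_\ell\Big\{\lambda_\ell\in\mathbb R^N:\ \sum_i\lambda_{\ell,i}=0\Big\},$$

or in its complexification. Define $\varepsilon_{e,i}\in\mathfrak t$ by $\varepsilon_{e,i}\cdot\lambda=\lambda_{e,i}$, so that $\varepsilon_{e,i}\cdot\varepsilon_{e,j}=\delta_{ij}-1/N$.

Since $\nabla\lambda_{e,i}=P_{e,i}-1/N$, the link variable splits into components of definite weight, as is familiar from the study of $T^*G$ [15]:

$$U_e=\sum_iX_{e,i},\qquad X_{e,i}=P_{e,i}U_e=U_eP_{\bar e,i},\qquad \{\lambda,X_{e,i}\}=\varepsilon_{e,i}X_{e,i}.\tag{9}$$

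For a plaquette $p=e_1e_2e_3e_4$, the trace $\mathrm{tr}\,U_p$ is the sum over $i_1,\dots,i_4$ of the gauge invariant functions

$$W_\alpha=\mathrm{tr}\,(X_{e_1,i_1}X_{e_2,i_2}X_{e_3,i_3}X_{e_4,i_4}),\qquad \alpha=\sum_{k=1}^4\varepsilon_{e_k,i_k}.\tag{10}$$

All these plaquette weights have the same length, $|\alpha|^2=4(1-1/N)$.

For $N\ge3$, the weight $\alpha$ determines the oriented plaquette and the indices. For $N=2$ each weight occurs for both orientations. The two functions are then equal, since a $2\times2$ matrix and its adjugate have the same trace. In either case the weight $\alpha$ part of $V$ is a non-zero multiple of $W_\alpha$.

The quantum counterpart of $\lambda$ is the operator $\Lambda$ which acts on each Peter–Weyl block as its highest weight plus the Weyl vector. We have $K=g^2\Lambda^2/4+\text{const}$. The electric fields commute with $\Lambda$, and $U_e$ shifts it by one of the $\varepsilon_{e,i}$. Every polynomial operator is therefore a *finite* sum

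$$Z=\sum_\nu Z_\nu,\qquad[\Lambda,Z_\nu]=\nu Z_\nu .$$

The Peter–Weyl projectors preserve physical states, so (4) holds weight by weight. Writing $T=\sum_\ell T_\ell$, it reads

$$\Delta_\nu(\Lambda)\,Q_\nu\approx-\sum_{\alpha'}[V_{\alpha'},Q_{\nu-\alpha'}]-\sum_\varepsilon[T_\varepsilon,Q_{\nu-\varepsilon}]-[O,Q_\nu]+\omega Q_\nu ,\tag{11}$$

where $\Delta_\nu(\Lambda)=g^2(2\nu\cdot\Lambda-|\nu|^2)/4$.

To count orders in (11) we use the following theorem [16]. Given commuting self-adjoint first order classical pseudodifferential operators on a compact manifold, with elliptic sum of squares, a classical symbol of order $k$ evaluated on them is a classical pseudodifferential operator of order $k$. Its principal symbol is obtained by substituting theirs.

We apply this to $|\Lambda|$ and $|\Lambda|^{1-j}\sum_i\Lambda_{\ell,i}^j$. The sums are Casimir operators with symbols $\mathrm{tr}\,E_\ell^j$. It follows that a classical symbol in $\Lambda$, supported in a closed cone where the eigenvalues are distinct, is a pseudodifferential operator. Its principal symbol is the corresponding function of $\lambda$.

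Only finitely many weights $\nu\neq0$ will occur below. All equations are understood to be multiplied on the right by such a symbol $\chi(\Lambda)$ of order zero. We take $\chi$ supported at large $|\lambda|$, in a narrow cone which also avoids the hyperplanes $\nu\cdot\lambda=0$. There $\Delta_\nu^{-1}$ exists and has order $-1$. By Lagrange interpolation, $Z_\nu$ is a polynomial in $\mathrm{ad}\,\Lambda$ applied to $Z$. Hence $Z_\nu$ has at most the order of $Z$, and its symbol is the weight $\nu$ part of the symbol of $Z$.

The excluded points lie in a proper subvariety of $\Sigma$. This follows from section 4(b), where we show independently that the components of $\lambda$ can be used as coordinates.

### The two conditions

For $\nu\ne0$, divide (11) by $\Delta_\nu$. A term containing $V$ lowers the order by two, because $V$ acts trivially on $\mathcal F$. Every other term lowers it by at least one. Thus $Q_\nu$ agrees on physical states with an operator of order at most $d-1$. By (A), only the weight zero part of $f$ survives on $\Sigma_{\mathbb R}$, and so

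$$\{\mathrm{tr}\,E_\ell^j,\,f\}=0\quad\text{on }\Sigma .\tag{12}$$

Now choose $k$ so large that $Q_{k\alpha}=0$ for every plaquette weight $\alpha$. Fix $\alpha$, start from $\nu=k\alpha$, and substitute (11) into itself. This is allowed because $V_{\alpha'}$, $T_\varepsilon$ and $O$ preserve physical states. Stop expanding a term when it reaches $Q_0$ or has lost more than $2k$ orders.

Measure the progress of a term by $w(\nu)=2\alpha\cdot\nu/|\alpha|^2$, which starts at $2k$.

- A step with $V_{\alpha'}$ costs two orders and lowers $w$ by at most 2, with equality only for $\alpha'=\alpha$.
- A step with $T_\varepsilon$ costs one order and lowers $w$ by at most $1/2$.
- The remaining steps cost one order and leave $w$ unchanged.

The only term of order $d-2k$ therefore consists of $k$ steps with $V_\alpha$, ending on $Q_0$. All other terms have lower order. Since their sum vanishes on physical states, (A) gives

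$$\Big(\frac1{\alpha\cdot\lambda}\,\{W_\alpha,\ \cdot\ \}\Big)^k f=0\quad\text{on }\Sigma .\tag{13}$$

We have replaced the symbol of $Q_0$ by $f$, which is legitimate because the flow of $W_\alpha$ is tangent to $\Sigma$.

Both conditions were obtained at generic real points. Equation (12) is polynomial and extends to $\Sigma$ by density. Equation (13) extends by analytic continuation to the generic complex points of the irreducible variety $\Sigma$. Continuation may relabel the eigenvalues, but this only permutes the equations for the different $\alpha$.

## 4. Solution of the conditions

We shall prove that (12) and (13) force

$$f=(\lambda\cdot\lambda)^r\times\text{a constant matrix}\quad\text{on }\Sigma\tag{14}$$

if $d=2r$, and $f=0$ on $\Sigma$ if $d$ is odd. The conditions hold for each matrix entry separately, so in (a)–(f) we treat $f$ as a scalar.

### (a) The flow of $W_\alpha$ is a straight line

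The entries of a single $X=P_iU$ have vanishing brackets with each other. To see this, write $P=P_i$ and $R=\sum_{j\ne i}P_j/(\lambda_i-\lambda_j)$. Let $a=\mathrm{tr}\,CX$ with $C$ constant, and put $G=UC$. Then

$$\nabla a=PGR+RGP,\qquad D_\xi a=\mathrm{tr}\,\xi GP,\qquad[\nabla a,E]=[G,P].$$

For two such functions the three terms of (8) are

$$\mathrm{tr}\,PGRG',\qquad-\mathrm{tr}\,PG'RG,\qquad \mathrm{tr}\,PG'RG-\mathrm{tr}\,PGRG',$$

and their sum is zero. Hence the four matrices in (10) are constant under the flow $\partial_s=-W_\alpha^{-1}\{W_\alpha,\cdot\,\}$.

Consider the corner from which $e=e_1$ and $e'=\bar e_4$ leave. Put $P=P_{e,i_1}$ and $P'=P_{e',i_4}$. The product of the four matrices has rank one, begins with $P$ and ends with $P'$. It therefore equals $W_\alpha PP'/\mathrm{tr}\,PP'$. Using $\{\mathrm{tr}\,\xi E_e,X_{e,i}\}=\xi X_{e,i}$ and $\{\mathrm{tr}\,\xi E_{\bar e},X_{e,i}\}=-X_{e,i}\xi$, we obtain

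$$\partial_sE_e=-\partial_sE_{e'}=\frac{PP'}{\mathrm{tr}\,PP'}-\frac1N,\qquad\partial_s\lambda=\alpha .\tag{15}$$

The same formula holds at the other three corners, and the right hand sides do not depend on $s$.

Let $z=(E_e,\lambda)$ denote the electric fields on all directed links together with their eigenvalues. We write the flow (15) as $z+sv_\alpha(z)$. Along it, the operator in (13) is a constant multiple of the derivative with respect to $(\alpha\cdot\lambda)^2$. Thus *$f$ is a polynomial in $(\alpha\cdot\lambda)^2$ along each generic flow line.*

### (b) Coordinates near a nilpotent configuration

Let $J$ be the nilpotent Jordan block of size $N$. Choose three conjugates $n_1,n_2,n_3$ of $J$ with

$$\mathrm{tr}\,(n_k^{N-1}n_l^{N-1})\neq0\qquad(k\ne l).\tag{16}$$

A generic choice will do, since the trace equals 1 for the pair $J,J^T$. Let $z^0$ have $\lambda=0$, with $E_\ell=n_k$ and $E_{\bar\ell}=-n_k$ on the links in direction $k$.

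At a site $x$, consider the linear space of six matrices $E_e$ with zero sum. On it the functions $\mathrm{tr}\,E_e^j$, $2\le j\le N$, have independent differentials at $z^0$. A relation among them would give a matrix $\zeta\neq0$ which is a polynomial without constant term in each $n_k$. Then $n_1^{N-1}$ would be a multiple of $\zeta$, while $\zeta n_2^{N-1}=0$, contradicting (16).

Complete these functions to a coordinate system by linear functions $y_x$. Near $z^0$, the set of $z$ obeying $\mu_x=0$ is then a manifold with coordinates $(y,\lambda)$, where $y=(y_x)$. The matrices at $x$ are holomorphic functions of $(y_x,\lambda)$, homogeneous of degree one. We work on a product of small balls, shrinking them when necessary.

Link variables can be attached to every such $z$. For a link in direction $k$, choose a cyclic vector $u$ of $n_k$ and set

$$c(E)=\frac{(u,Eu,\dots,E^{N-1}u)}{\det(u,Eu,\dots,E^{N-1}u)^{1/N}},\qquad U_\ell=c(E_\ell)\,c(-E_{\bar\ell})^{-1}.\tag{17}$$

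The matrix $c(E)$ conjugates $E$ to the companion matrix of its characteristic polynomial. Hence $E_{\bar\ell}=-U_\ell^{-1}E_\ell U_\ell$, and we have a point of $\Sigma$. Let $\Phi(y,\lambda)$ be the value of $f$ there.

When the eigenvalues are distinct, any other admissible $U_\ell$ differs from (17) by an element of the connected torus centralizing $E_\ell$. By (12), $f$ is invariant under this torus. Therefore $f=\Phi$ on a non-empty open subset of $\Sigma$. By (17), moreover,

$$\Phi=\text{a finite sum of products }\prod_x\varphi_x(y_x,\lambda),\tag{18}$$

with every factor holomorphic and homogeneous.

### (c) Reflections

The ratio in (15) is unchanged if $P$ and $P'$ are replaced by the adjugates of $\lambda_{e,i_1}-E_e$ and $\lambda_{e',i_4}-E_{e'}$. At $z^0$ these are $\pm n_k^{N-1}$ and $\pm n_l^{N-1}$. By (16), $v_\alpha$ is holomorphic near $z^0$.

For generic $z$ near $z^0$, the holomorphic function $\Phi(z+sv_\alpha)$ is a polynomial in $(\alpha\cdot\lambda+s|\alpha|^2)^2$ for small $s$. It is then the same polynomial on a disc of fixed radius. By continuity, $\Phi$ is invariant near $z^0$ under

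$$S_\alpha:\ z\mapsto z+\tau v_\alpha(z),\qquad\tau=-2\,\alpha\cdot\lambda/|\alpha|^2 .\tag{19}$$

On $\lambda$ this map is the reflection $s_\alpha$ in the hyperplane orthogonal to $\alpha$.

The reversed plaquette with the same indices has weight $-\alpha$. It gives the same reflection of $\lambda$, but interchanges $e$ and $e'$ in (15). Thus $S_{-\alpha}S_\alpha$ fixes $\lambda$ and acts as

$$y\mapsto y+\tau Y_\alpha(y,\lambda)+O(\tau^2).\tag{20}$$

The vector field $Y_\alpha$ is a sum of four terms, each acting at one corner:

$$Y^{ee'}_{ij}:\qquad \delta E_e=-\delta E_{e'}=\frac{[P_{e,i},P_{e',j}]}{\kappa_{ij}},\qquad\kappa_{ij}=\mathrm{tr}\,P_{e,i}P_{e',j}.\tag{21}$$

We shall use these fields at

$$\lambda^*_{\ell,i}=t\Big(\frac{N+1}2-i\Big),$$

with $t>0$ small. This spectrum is symmetric about zero. Given a corner and indices $i,j$ there, the other two indices of the plaquette can therefore be chosen so that $\alpha\cdot\lambda^*=0$.

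### (d) The corner fields have no common invariant

*At $\lambda=\lambda^*$, a holomorphic function of $y_x$ annihilated by all the fields (21) at $x$ is constant.* It suffices to show that these fields span the tangent space at one point, since they then span it on a dense set.

Call a traceless matrix regular if its centralizer $\mathfrak z$ in $sl(N,\mathbb C)$ has dimension $N-1$. A generic triple of regular matrices satisfies

$$\mathfrak z_1+\mathfrak z_2+\mathfrak z_3\ \text{is a direct sum},\qquad\dim\,\mathrm{span}\,[\mathfrak z_k,\mathfrak z_l]=(N-1)^2\quad(k\ne l).\tag{22}$$

Each condition is Zariski open, so one example of each is enough. For the first, take $J$, $J^T$ and a regular diagonal matrix. For the second, take $J_{i,i+1}=1$ and the matrix $B$ whose only non-zero entries are $B_{i+1,i}=q^i$. For $1\le a,b\le N-1$, consider the upper left $(N-1)\times(N-1)$ block of $[J^a,B^b]$. Its unique entry of highest degree in $q$ is at $(N-a,N-b)$. These commutators are therefore independent for large $q$.

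The conditions (22) depend only on the centralizers. They hold for some triple of Cartan subalgebras, and hence on a dense open subset of $\mathcal O^3$, where $\mathcal O$ is the conjugacy class with the spectrum $\lambda^*$. For small $t$ we can choose such a triple $(A_1,A_2,A_3)$ close to $(n_1,n_2,n_3)$. Consider the point where the six matrices at $x$ are $\pm A_k$.

For perpendicular $e,e'$, the space $[\mathfrak z_e,\mathfrak z_{e'}]$ is orthogonal to $\mathfrak z_e+\mathfrak z_{e'}$. By (22) it spans the whole orthogonal complement. A covector $\sum_e\mathrm{tr}\,\xi_e\delta E_e$ which annihilates the fields (21) must therefore satisfy

$$\xi_e-\xi_{e'}=\zeta_{ee'}-\zeta_{e'e},\qquad\zeta_{ee'}\in\mathfrak z_e .$$

Sum this relation around three mutually perpendicular links $e,e',e''$. The direct sum in (22) gives $\zeta_{ee'}=\zeta_{ee''}$. Hence $\zeta_{ee'}=\zeta_e$ does not depend on $e'$, and $\xi_e-\zeta_e$ does not depend on $e$. Such a covector vanishes on every variation preserving the eigenvalues and $\mu_x=0$. The fields therefore span the tangent space.

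### (e) $\Phi$ does not depend on $y$

Suppose that it does. Following a device familiar from Ziglin's work [17], expand $\Phi(y,\lambda)-\Phi(y^0,\lambda)$ in powers of $\lambda-\lambda^*$ and keep the first non-zero homogeneous term. Let $\Psi(y)$ be one of its non-zero coefficients. It vanishes at $y^0$, so it is not constant.

If $\alpha\cdot\lambda^*=0$, then $\tau$ is a non-zero linear form in $\lambda-\lambda^*$. The leading order of the invariance under (20) gives

$$Y_\alpha\Psi=0\qquad\text{at }\lambda=\lambda^*.\tag{23}$$

Choose a site $x$ on whose variables $\Psi$ depends. Let $\mathcal V$ be the span of the functions of $y_x$ obtained by fixing the other variables in $\Psi$. By (18), $\mathcal V$ is finite-dimensional. Equation (23) expresses the action of the corner field at $x$ through derivatives in the variables of three other sites. With the last remark of (c), this shows that every field (21) at $x$ maps $\mathcal V$ into itself.

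These fields lower a degree. A homogeneous holomorphic function of degree $a$ extends along rays, and for $R\ge1$ it has a convergent expansion

$$\varphi(Ry_x,\lambda^*)=R^a\varphi(y_x,\lambda^*/R)=\sum_{j\ge0}R^{a-j}\varphi_j(y_x).$$

Every element of $\mathcal V$ is a finite sum of such functions. Define its degree as the highest power of $R$ that occurs. The coefficients of the fields (21) are homogeneous of degree zero in $(y_x,\lambda)$, so each field lowers the degree by at least one. Only finitely many degrees occur in $\mathcal V$. Hence all sufficiently long products of the fields annihilate $\mathcal V$.

Start from a non-constant element of $\mathcal V$, and keep applying fields as long as some field gives a non-constant result. We arrive at a non-constant $\varphi$ for which every $Y^{ee'}_{ij}\varphi$ is a constant $c^{ee'}_{ij}$. Since $\sum_jP_{e',j}=1$, equation (21) gives $\sum_j\kappa_{ij}Y^{ee'}_{ij}=0$. Therefore

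$$\sum_jc^{ee'}_{ij}\ \mathrm{tr}\,P_{e,i}P_{e',j}=0 .$$

This holds for $(E_e,E_{e'})$ in an open subset of $\mathcal O\times\mathcal O$, and hence on all of it. Taking commuting matrices with $P_{e,i}=P_{e',j}$ shows that $c^{ee'}_{ij}=0$. By (d), $\varphi$ is constant, which is a contradiction.

### (f) $\Phi$ depends only on $\lambda\cdot\lambda$

By (19), $\Phi(\lambda)$ is invariant under the closed subgroup $\mathcal W\subset O(\mathfrak t)$ generated by the reflections $s_\alpha$. We show that $\mathcal W=O(\mathfrak t)$, an instance of a general result on infinite reflection groups [18].

If two plaquettes share exactly one link, any two of their weights have scalar product $\pm(\delta_{ij}-1/N)\ne0$. For $i=j$ the cosine of the angle is $\pm1/4$. Since $1/2$ is not an algebraic integer, the angle is an irrational multiple of $\pi$. Thus $\mathcal W$ contains all rotations of the plane spanned by these two weights.

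Let $\mathfrak v$ be a maximal subspace containing this plane with $SO(\mathfrak v)\subset\mathcal W$. Suppose some $\alpha$ is neither in $\mathfrak v$ nor orthogonal to it. Then $\mathfrak v$ and $s_\alpha\mathfrak v$ are distinct hyperplanes of $\mathfrak v+\mathbb R\alpha$. Their rotations generate $SO(\mathfrak v+\mathbb R\alpha)$, contradicting maximality.

Passing from each plaquette to its neighbors, we conclude that all the $\alpha$ lie in $\mathfrak v$. Their differences include every $\varepsilon_{\ell,i}-\varepsilon_{\ell,j}$, so $\mathfrak v=\mathfrak t$.

The holomorphic function $\Phi$ is thus $O(\mathfrak t)$ invariant and homogeneous of degree $d$. It is a multiple of $(\lambda\cdot\lambda)^{d/2}$, and it vanishes if $d$ is odd. Since $\Sigma$ is irreducible, (14) follows.

### (g) The lower order terms

We restore the matrix indices. If $f$ vanishes on $\Sigma$, (B) lowers the order of $Q$. Otherwise $d=2r$, and (14) and (B) give

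$$Q\approx K^rM+Q',$$

with $Q'$ polynomial of order at most $d-1$. The constant matrix $M$ is gauge invariant because $Q$ is. Let $f'$ be the symbol of $Q'$ at order $d-1$. Applying (A) to (4) at order $d$, we find

$$K^r\big([T+O,M]-\omega M\big)+\{K,f'\}=0\quad\text{on }\Sigma_{\mathbb R},\tag{24}$$

where $K$ now stands for its symbol.

Let $\Theta$ be a real, traceless, invertible diagonal matrix. Let $\phi_\ell$ be a non-zero real link field with zero divergence. The curve

$$E_\ell=\phi_\ell\Theta,\qquad U_\ell(s)=e^{is\phi_\ell\Theta}$$

is a trajectory of $K$ in $\Sigma_{\mathbb R}$. Average (24) along it over a long interval. The last term is the derivative of a bounded function and drops out. So does $T_\ell$ whenever $\phi_\ell\neq0$.

A generic combination of plaquette boundaries vanishes on no link, and gives $[O,M]=\omega M$. A generic combination of the boundaries not containing $\ell$ vanishes only on $\ell$, and gives $[T_\ell(1),M]=0$. Gauge invariance extends this to all $U_\ell$.

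Hence $M$ obeys (6), and $H^rM$ solves (4). By (B), $Q-H^rM$ agrees on physical states with a solution of lower order. Induction on $d$ yields (5). Finally, if $\sum_rH^rM_r\approx0$, then (A) shows that the highest coefficient vanishes, and hence that all do. The statement of section 2 is proved.

## 5. Realization in the vacuum and Goldstone modes

We return to gluons and static quarks. Let $|0\rangle$ be the state without heavy quarks or antiquarks, which is a color singlet at every site. The vacuum is $\Omega=\Omega_g\otimes|0\rangle$, where $\Omega_g$ is the ground state of the gluons. Let $p_-$ project on the lower components of $h$. Then

$$\langle\Omega|\,j_{AB}(x)\,|\Omega\rangle=N\,(p_-)_{AB}.\tag{25}$$

So $U(4N_f)$ is broken to $U(2N_f)\times U(2N_f)$ at every coupling. For an upper index $A$ and a lower index $B$, conservation of $j_{AB}(x)$ gives

$$\langle\Omega|\,j_{AB}^\dagger(x,t)\,j_{AB}(x',0)\,|\Omega\rangle=N\,\delta_{xx'}.\tag{26}$$

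The time-ordered correlator therefore has a single pole, at zero residual energy. This pattern was derived without gluons in [4] and assumed to persist with them in [5]. On the lattice it is elementary.

What (5) adds is that we know *all* the states obtained from $\Omega$ by polynomial charges. Since $\Omega$ is an eigenstate of $H$, they form the space

$$\mathcal A\,\Omega=\Omega_g\otimes\bigotimes_x\mathcal S_x ,\tag{27}$$

where $\mathcal S_x$ is the color singlet subspace of the heavy Fock space at $x$.

The space $\mathcal S_x$ is generated from $|0\rangle$ by the creation components of (7). These are $4N_f^2$ mesons, $\binom{2N_f+N-1}{N}$ baryons, and as many antibaryons. For $N=3$ and one flavor, the pseudoscalar and vector modes of [4] are joined by a spin $3/2$ baryon and its antiparticle. No polynomial symmetry produces a Goldstone state containing excited glue or an extended color flux.

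## 6. Connection with the theory at finite mass

We now add any number of Wilson quarks $q$ [19], with a diagonal bare mass matrix $m>-3$, and take $N\ge3$. They may represent the light quarks, or the heavy quarks before the static limit is taken. With hermitian anticommuting Dirac matrices $\gamma_0,\dots,\gamma_3$ and $\ell=(x,x+\hat k)$,

$$T_\ell=-\tfrac12\,q_x^\dagger\,\Gamma_kU_\ell\,q_{x+\hat k}+\text{h.c.},\qquad\Gamma_k=\gamma_0(1+\gamma_k),\qquad O=\sum_xq^\dagger_x\,\gamma_0(m+3)\,q_x .\tag{28}$$

It remains to solve (6).

Let $M$ be a solution, extended by zero to the whole Fock space. Let $\mathfrak l$ be the Lie algebra of one-particle matrices $a$ such that $[q^\dagger aq,M]=0$. By the Jacobi identity and $[O,M]=\omega M$, it is stable under commutation with $\gamma_0(m+3)$.

For distinct site–color pairs $u,v$, let $\mathcal B_{uv}$ be the space of spinor–flavor matrices $\sigma$ with $|u\rangle\langle v|\otimes\sigma\in\mathfrak l$. Taking commutators gives

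$$\mathcal B_{uv}\,\mathcal B_{vw}\subset\mathcal B_{uw}\qquad(u,v,w\ \text{distinct}).\tag{29}$$

For $N\ge3$ the entries of $U$ and $U^\dagger$ are linearly independent functions on $SU(N)$. By (6), $\mathcal B_{uv}$ then contains $\Gamma_k$ for a forward step and $\Gamma_k^\dagger$ for a backward step, whatever the two colors.

Let $\mathcal B$ be the intersection of the $\mathcal B_{uv}$ over all pairs of distinct colors at one site. Using a third color in (29) shows that $\mathcal B$ is an associative algebra. Stepping to a neighbor and back shows that it contains

$$\Gamma_k\Gamma_k^\dagger=2(1-\gamma_k),\qquad\Gamma_k^\dagger\Gamma_k=2(1+\gamma_k).$$

It therefore contains $1$, $\gamma_k$, and $\tfrac12[\gamma_0(m+3),\gamma_k]\gamma_k=\gamma_0(m+3)$. Polynomials in the square of the last matrix give the projector on each mass level. Hence $\mathcal B$ contains every Dirac matrix multiplied by any of these projectors.

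The Dirac algebra is simple and $\Gamma_k\neq0$. By (29), the same conclusion holds for $\mathcal B_{uv}$ at neighboring sites, and then for all $u\ne v$. Thus $\mathfrak l$ contains, for each mass level, the algebra $sl(D)$ acting on site, color and spinor indices, where $D=4NL^3$.

Since $\gamma_0$ is traceless, $O$ belongs to the sum of these algebras. Hence $\omega M=0$. The $T_\ell$ and the color charges of the Wilson quarks belong to this sum as well. We have obtained the following.

> *With the Wilson quarks (28) and $N\geq3$, equation (4) has no non-zero polynomial solution for $\omega\ne0$. For $\omega=0$ the solutions are, on physical states, exactly the elements of*
> $$\mathbb C[H]\otimes\mathcal L\otimes\mathcal A ,\tag{30}$$
> *where $\mathcal L$ is the commutant of the groups $SU(D)$, one for each mass level, in the Fock space of the Wilson quarks.*

The algebra $\mathcal L$ is easily described. By skew Howe duality [20], the commutant of $U(D)$ on the exterior algebra of $\mathbb C^D\otimes\mathbb C^n$ is generated by $u(n)$. An element of $\mathcal L$ which conserves the number of quarks of each mass is therefore a polynomial in the ordinary vector flavor charges. Any other component changes one of these numbers by a non-zero multiple of $D$, as the center of $SU(D)$ shows. Such operators add or remove entire lattice bands.

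Light quarks thus contribute their flavor symmetry and these band operators, and leave $\mathcal A$ unchanged. If the heavy quarks are themselves given a finite mass, the factor $\mathcal A$ is absent. No polynomial dressing with gluon or quark fields can then make the spin generators conserved. Nor can it turn the extra generators of [4] into exact ladder operators, at $\omega=\pm2m$ or at any other non-zero frequency.

## 7. Summary and discussion

We have determined all polynomial conserved charges of the lattice HQET with dynamical gluons, for every $N\geq2$, every number of flavors and every finite non-zero coupling. The $U(4N_f)$ of [4], made local and completed by the baryonic operators in (7), exhausts them up to powers of the Hamiltonian. This fixes the space (27) of Goldstone states. For $N\ge3$ the classification extends to Wilson quarks, where it shows that the spin and quark–antiquark symmetries are exact only in the static limit.

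The statement of section 2 applies to any finite-dimensional matter sector with hopping linear in the links and with arbitrary gauge invariant interactions $O$. It reduces the search for hidden symmetries of such a gauge theory to the finite-dimensional problem (6). The answer to that problem depends on the discretization. Without the Wilson term, for instance, the fermion doubling symmetries appear.

Two limitations should be kept in mind. First, the charges are polynomial. Some restriction of this kind is necessary, since every spectral projector of $H$ is conserved. Ours leaves out lattice translations, center transformations and infinite series in the fields, such as an expansion to all orders in $1/m$. Second, the result holds at finite lattice spacing for the Hamiltonian (3). It does not exclude approximate symmetries such as those of [13], or symmetries which emerge only in the continuum limit.
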